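# Local integrability of CR structures with transverse symmetries

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction · 1. Involutive structures and symmetries · 2. Weighted estimates with constant coefficients · 3. Locally integrable structures · 4. Transverse symmetries and first integrals · 5. Invariant connections and metrics · 6. Transversality of symmetries · References

## Introduction

A basic problem of CR geometry is to decide when a smooth abstract CR manifold can be locally embedded in a complex space. More generally, one asks when an involutive subbundle $\mathcal V\subset\mathbb CTM$ is *locally integrable*, that is, when its annihilator is spanned by differentials of functions. The answer is positive for complex structures [NN], for elliptic structures and for real analytic ones (see [Tr2]). It is negative in general [Ni, JT].

One approach to the problem makes no assumption on the Levi form and uses *symmetries*: complex vector fields whose brackets with sections of $\mathcal V$ are again sections of $\mathcal V$. The symmetries of a locally integrable structure span $\mathbb CTM$ modulo $\mathcal V+\overline{\mathcal V}$. H. Jacobowitz [Ja] proved that, for CR manifolds of hypersurface type, this necessary condition is also sufficient. There a single symmetry is involved. In higher codimension several are needed, and the converse has been known only when they close up to a finite dimensional Lie algebra.

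We remove this restriction. No relation between the symmetries is required, and the distribution that they generate need not have constant rank. As a result, local integrability can be characterized by the transverse geometry of $\mathcal V$, in the terms used for real foliations.

**Theorem.** *Let $\mathcal V$ be a smooth involutive structure on $M$, let $Q=\mathbb CTM/\mathcal V$, and let $p\in M$. The following conditions on the germ of $\mathcal V$ at $p$ are equivalent:*

1. *$\mathcal V$ is locally integrable;*
2. *the values at $p$ of the symmetries span $\mathbb CT_pM/(\mathcal V_p+\overline{\mathcal V}_p)$;*
3. *$Q$ has an invariant frame;*
4. *$Q$ has an invariant nondegenerate symmetric complex bilinear form;*
5. *$Q$ has an invariant connection.*

In particular, a CR manifold of any codimension is locally embeddable if and only if its holomorphic tangent bundle $Q$ is locally trivial as a CR bundle.

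The main implication is (2)⇒(1). From the symmetries we form an operator of Dirac type that commutes with $\mathcal V$. Together they give an elliptic complex, and we prove that it is exact in degree one on small balls. The scheme is that of the $L^2$ proof of the Newlander–Nirenberg theorem due to Kohn and Hörmander [Ko; Hö1, §5.7]. However, the commutator of the Dirac operator with its weighted adjoint is not positive, so the usual integration by parts does not give the basic estimate. We obtain it by localizing in position and frequency.

Among the earlier results in higher codimension, Baouendi, Rothschild and Treves [BRT] treated transverse actions of abelian Lie groups, and Baouendi and Rothschild [BR] those of arbitrary Lie groups. Hill and Nacinovich [HN] allowed finite dimensional solvable algebras of complex symmetries. The closest result known to us is that of Cowling, Ganji, Ottazzi and Schmalz [CGOS], who removed solvability. Their construction uses the Maurer–Cartan form of a Lie group, which is not available under condition (2).

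## 1. Involutive structures and symmetries

Manifolds, bundles and sections are of class $C^\infty$ unless stated otherwise.

**Definition 1.1.** An *involutive structure* on a manifold $M$ of dimension $N$ is a complex subbundle $\mathcal V\subset\mathbb CTM$ whose sections are closed under brackets. Its rank is denoted by $n$ and its annihilator by $\mathcal V^\perp$. A *first integral* is a function annihilated by $\mathcal V$. The structure is *locally integrable at $p$* if $\mathcal V_p^\perp$ is spanned by differentials of first integrals defined near $p$.

The structure is a *CR structure* if $\mathcal V\cap\overline{\mathcal V}=0$, and then $N-2n$ is its codimension. In this case, $N-n$ first integrals with independent differentials define a local CR embedding as a generic submanifold of $\m athbb C^{N-n}$.

Let $q:\mathbb CTM\to Q$ be the projection. The formula
$$\nabla_L\,q(Y)=q([L,Y]),\qquad L\in\Gamma(\mathcal V),$$
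defines a flat partial connection on $Q$ along $\mathcal V$, the Bott connection. Sections, frames and tensors that are parallel along $\mathcal V$ are called *invariant*. Thus $X$ is a symmetry exactly when $q(X)$ is invariant.

**Definition 1.2.** Let $E$ be a complex vector bundle with a flat partial connection along $\mathcal V$. A connection on $E$ is *invariant* if it extends the partial connection and its curvature satisfies $R(L,\cdot)=0$ for all $L\in\mathcal V$.

**Lemma 1.3.** *Near any point, $\mathcal V$ has a frame of commuting fields $L_1,\dots,L_n$ such that every symmetry is congruent modulo $\mathcal V$ to one that commutes with all the $L_j$.*

*Proof.* Choose real coordinates such that $dx_1,\dots,dx_n$ are independent on $\mathcal V$, and define $L_j$ by $L_jx_l=\delta_{jl}$ for $l\le n$. Replace a symmetry $X$ by $X-\sum_j(Xx_j)L_j$. Then $[L_j,L_l]$ and $[L_j,X]$ are sections of $\mathcal V$ that annihilate $x_1,\dots,x_n$, so they vanish. ∎

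**Lemma 1.4.** *Let $\alpha^1,\dots,\alpha^m$ be pointwise independent complex $1$-forms, and suppose that each $d\alpha^i$ is a combination of the forms $\alpha^j\wedge\alpha^l$ with smooth coefficients. Then their common kernel is an involutive structure, and the dual frame of $Q$ is invariant.*

*Proof.* If $L$ is in the common kernel and all the $\alpha^i(Y)$ are constant, then $\alpha^i([L,Y])=-d\alpha^i(L,Y)=0$. Both assertions follow. ∎

## 2. Weighted estimates with constant coefficients

Fix $k\ge2$ and Hermitian endomorphisms $\gamma_1,\dots,\gamma_k$ of a nonzero finite dimensional Hermitian space $S$, with
$$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}.$$
For $z\in\mathbb C^k$ put $\gamma(z)=\sum z_a\gamma_a$, so that $\gamma(z)^2=\sum z_a^2$. Norms $\|\cdot\|$ and formal adjoints refer to Lebesgue measure.

Given scalar differential operators $A_1,\dots,A_n,B_1,\dots,B_k$, let $D=\sum\gamma_aB_a$. For $S$-valued functions $u$ and $F=(f_1,\dots,f_n,g)$, define
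$$
\begin{aligned}
P_0u&=(A_1u,\dots,A_nu,Du),\\
P_1F&=\big((A_jf_l-A_lf_j)_{j<l},\ (A_jg-Df_j)_j\big),\\
\mathcal DF&=(P_0^*F,\,P_1F).
\end{aligned}
$$
If each $A_j$ commutes with all the given operators, then $P_1P_0=0$. The $B_a$ need not commute with each other.

Write $A_{n+1}=D$ and $f_{n+1}=g$. Expanding the squares gives the standard identity
$$
\|\mathcal DF\|^2=\sum_{j,l\le n+1}\Big(\|A_jf_l\|^2+\langle[A_l,A_j^*]f_j,f_l\rangle\Big).\tag{2.1}
$$

Consider now constant vectors $L_1,\dots,L_n,X_1,\dots,X_k\in\mathbb C^N$. For $\zeta\in\mathbb C^N$ write $\zeta(L)=(\zeta\cdot L_j)_j$ and $\zeta(X)=(\zeta\cdot X_a)_a$, using the bilinear dot product. Let $\sigma(\zeta)$ be the matrix $\mathcal D$ obtained from the numbers $A_j=i\zeta\cdot L_j$ and $B_a=i\zeta\cdot X_a$. With $z=\zeta(X)$, identity (2.1) becomes
$$
|\sigma(\zeta)F|^2=|\zeta(L)|^2|F|^2+\sum_j|\gamma(z)f_j|^2+|\gamma(z)^*g|^2.\tag{2.2}
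$$

**Definition 2.1.** The tuple $(L,X)$ is *admissible* if:

- (a) its vectors are linearly independent;
- (b) every real $\xi\ne0$ with $\xi(L)=0$ satisfies $\sum_a(\xi\cdot X_a)^2\neq0$;
- (c) the real linear map $\zeta\mapsto\big(\zeta(L),\zeta(X),(\operatorname{Im}\zeta)(L)\big)$ is injective.

These conditions are open. Fix a compact set $\mathcal K$ of admissible tuples. In this section, the positive constants $c,C$ depend only on $\mathcal K$ and the $\gamma_a$, and they may change from line to line.

By (b) and (2.2),
$$|\sigma(\xi)F|\ge c|\xi||F|\qquad(\xi\in\mathbb R^N).\tag{2.3}$$
By (c), there is $\theta>0$ such that
$$|\zeta(L)|+|\zeta(X)|\ge c|\zeta|\quad\text{whenever}\quad|(\operatorname{Im}\zeta)(L)|\le2\theta|\operatorname{Im}\zeta|.\tag{2.4}$$

On the open unit ball $\mathbb B\subset\mathbb R^N$, and for $\lambda\ge1$, set
$$\delta=1-|x|^2,\qquad\varphi=\lambda\delta^{-99},\qquad\tau=198\lambda\delta^{-100}.$$
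Then $\tau\ge\lambda$ and $\delta^{-1}\le\tau^{0.01}$. Moreover,
$$\nabla\varphi=\tau x,\qquad\nabla^2\varphi=\tau I+200\,\tau\delta^{-1}x\otimes x,\qquad|\nabla^3\varphi|\le C\tau^{1.02}.\tag{2.5}$$

For the rest of the section fix $x_0\in\mathbb B$ and $(L,X)\in\mathcal K$. Write $\tau=\tau(x_0)$ and $y=x-x_0$. Let $\varphi_0$ be the quadratic Taylor polynomial of $\varphi$ at $x_0$, and let $H$ be its Hessian. The Hermitian form $h(v,w)=Hv\cdot\bar w$ satisfies
$$\tau|v|^2\le h(v,v)\le C\tau^{1.01}|v|^2.$$
For $v\in\mathbb C^N$, define
$$Z_v=v\cdot\big(\nabla+\tfrac12\nabla\varphi_0\big)=v\cdot\big(\nabla+\tfrac12\tau x_0+\tfrac12Hy\big).$$
Then $[Z_v,Z_w]=0$ and $[Z_v,Z_w^*]=h(v,w)$. Let $\mathcal D^0$ be the operator $\mathcal D$ formed with $A_j=Z_{L_j}$ and $B_a=Z_{X_a}$.

**Proposition 2.2.** *There is $c>0$ with the following property. For each $R\ge1$ there is $\lambda_0=\lambda_0(R,\mathcal K)$ such that, if $\lambda\ge\lambda_0$, then*
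$$\|\mathcal D^0F\|\ge c\,\tau^{1/2}\|F\|\tag{2.6}$$
*for all smooth $F$ supported in $\{|y|\le R\tau^{-1/2}\}$.*

It is essential that $c$ does not depend on $R$. The proposition is the combination of the next two lemmas.

**Lemma 2.3.** *If $|x_0|\le\frac12$ or $|x_0(L)|\ge\theta$, then (2.6) holds for all Schwartz functions $F$.*

*Proof.* Let $X'_a=X_a-\sum_jm_{aj}L_j$ be $h$-orthogonal to all the $L_j$. We claim that $h(X'_a,X'_a)\le C\tau$. This is clear if $|x_0|\le\frac12$. Otherwise a bounded multiple of some $L_j$ can be subtracted from $X_a$ to give a vector $v$ with $x_0\cdot v=0$. Then $h(X_a',X_a')\le h(v,v)=\tau|v|^2$ by (2.5), which proves the claim.

It follows that the $X'_a$ and the $m_{aj}$ are bounded. Also, the matrix $h_{ab}=h(X'_a,X'_b)$ lies between $c\tau I$ and $C\tau I$.

We next show that $X$ may be replaced by $X'$. Let $\mathcal H_l$ be the space of Hermite functions of degree $l$ for the Gaussian $e^{-\varphi_0/2}$. These finite dimensional spaces are mutually orthogonal, and their sum is dense in the Schwartz space. The operator $Z_v$ lowers $l$ by one, and $Z_v^*$ raises it by one. Hence an inequality $\|\mathcal D^0F\|\ge\mu\|F\|$ holds for all $F$ exactly when each complex
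$$\mathcal H_{l+1}\otimes S\xrightarrow{\ P_0\ }\mathcal H_l\otimes S^{n+1}\xrightarrow{\ P_1\ }\mathcal H_{l-1}\otimes S^{\binom{n+1}2}$$
is exact in the middle and all nonzero singular values of its two maps are at least $\mu$.

Put $M_j=\sum_am_{aj}\gamma_a$. The complexes for $X$ and $X'$ are isomorphic. On the middle term the isomorphism replaces $g$ by $g-\sum M_jf_j$. On the last term it replaces $A_jg-Df_j$ by
$$A_jg-Df_j-\sum_lM_l(A_jf_l-A_lf_j).$$
These maps and their inverses are uniformly bounded, so they change nonzero singular values by bounded factors. We may therefore take $B_a=Z_{X'_a}$.

Now $[A_j,B_a^*]=0$, and (2.1) gives
$$\|\mathcal D^0F\|^2\ge c\tau\sum_j\|f_j\|^2+\|D^*g\|^2.$$
It remains to prove that $\|D^*g\|^2\ge c\tau\|g\|^2$.

Let $w_1,\dots,w_k$ be an $h$-orthonormal basis of the span of the $X'_a$, and let $\mathcal N=\sum Z_{w_a}^*Z_{w_a}$. This nonnegative operator preserves each $\mathcal H_l$, and $[\mathcal N,D^*]=D^*$. By orthogonality of its eigenspaces, we may assume that $\mathcal Ng=\nu g$. Then $D^*g$ has eigenvalue $\nu+1$, and the commutation relations give
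$$\|D^*D^*g\|^2\le C\tau(\nu+2)\|D^*g\|^2.$$
On the other hand, $D^2=\sum B_a^2$. Moving adjoints to the left gives the following special case of an identity of Treves [Tr1]:
$$\|D^*D^*g\|^2=\|D^2g\|^2+4\sum_{a,b}h_{ab}\langle B_ag,B_bg\rangle+2\sum_{a,b}h_{ab}^2\,\|g\|^2.$$
Here $\sum_a\|B_ag\|^2\ge c\tau\nu\|g\|^2$. Also $\sum h_{ab}^2\ge c\tau^2$, since this sum is the trace of the product of two Hermitian matrices that are at least $c\tau I$. So the right side is at least $c\tau^2(\nu+1)\|g\|^2$. Comparing the two estimates finishes the proof. ∎

**Lemma 2.4.** *The conclusion of Proposition 2.2 holds if $|x_0|>\frac12$ and $|x_0(L)|<\theta$.*

*Proof.* Put $r=\tau^{0.6}$. Take a partition $\sum_\iota\psi_\iota(\xi)^2=1$ of frequency space with bounded overlap, where $\psi_\iota$ is supported in a ball of center $\xi_\iota$ and radius $r$, and $|\nabla^s\psi_\iota|\le Cr^{-s}$ for $s\le2$. Define
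$$\widehat{F_\iota}=\psi_\iota\widehat F,\qquad m_\iota=\|F_\iota\|+\tau^{0.82}\big\||y|^2F_\iota\big\|.$$
Under the Fourier transform, multiplication by $y$ becomes differentiation. Using the support of $F$, for $\lambda$ large in terms of $R$ we get
$$\sum_\iota m_\iota^2\le C\|F\|^2,\qquad\sum_\iota\|\mathcal D^0F_\iota\|^2\le2\|\mathcal D^0F\|^2+C\tau^{0.82}\|F\|^2.\tag{2.7}$$
For the first inequality, note that $\tau^{0.82}(R\tau^{-1/2}+r^{-1})^2\le1$. For the second, the commutators with the multipliers have size $C|H|/r\le C\tau^{0.41}$.

We will prove that
$$\tau^{1/2}\|F_\iota\|\le C\big(\|\mathcal D^0F_\iota\|+\tau^{0.4}m_\iota\big).\tag{2.8}$$
Squaring, summing and using (2.7) then gives (2.6) for large $\lambda$.

Fix $\iota$, and let $m=m_\iota$ and $\zeta=\xi_\iota-\frac i2\tau x_0$. Then
$$Z_v=i\zeta\cdot v+W_v,\qquad W_v=v\cdot\big(\nabla-i\xi_\iota+\tfrac12Hy\big).$$
Suppose that $G$ is obtained from $F_\iota$ by applying a constant matrix of norm at most one. Its Fourier support, together with $\||y|G\|^2\le\|G\|\,\||y|^2G\|$, shows that
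$$\|W_vG\|+\|W_v^*G\|\le C|v|\,r\,(m\|G\|)^{1/2}.\tag{2.9}$$

If $\|\mathcal D^0F_\iota\|\ge\tau^{1/2}m$, then (2.8) is trivial. Otherwise (2.9) gives
$$\|\sigma(\zeta)F_\iota\|\le Crm.\tag{2.10}$$
Let $z=\zeta(X)$. By (2.4), either $|\zeta(L)|\ge c\tau$ or $|z|\ge c\tau$. In the first case, (2.2) and (2.10) give $\|F_\iota\|\le C\tau^{-0.4}m$, and (2.8) follows.

In the second case, choose a phase $e^{i\vartheta}$ such that the real and imaginary parts of $e^{-i\vartheta}z$ are orthogonal. Applying the same real orthogonal matrix to the $X_a$ and to the $\gamma_a$ does not change $D$. We may thus assume that
$$z=e^{i\vartheta}(\alpha,i\beta,0,\dots,0),\qquad\alpha,\beta\ge0,\qquad\alpha+\beta\ge c\tau.$$
Replace $D$ by $\gamma_1D$, and multiply the last component of $F_\iota$ by $\gamma_1$. This changes none of the norms involved. The matrix $J=i\gamma_1\gamma_2$ is a Hermitian involution, and
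$$\gamma_1D=Z_{X_1}-iJZ_{X_2}+K,\qquad K=\sum_{a\ge3}\gamma_1\gamma_aW_{X_a}.$$
The operator $K$ anticommutes with $J$.

Split every component of $F_\iota$ according to the eigenvalues $\pm1$ of $J$, and write $F_\iota=F^++F^-$. Since $\gamma_1\gamma(z)=e^{i\vartheta}(\alpha+\beta J)$, formulas (2.2) and (2.10) yield
$$\|F^+\|\le C\tau^{-0.4}m.\tag{2.11}$$

Let $\mathcal D^-$ be the operator $\mathcal D$ with the scalar operator $Z_{X_1+iX_2}$ in place of $D$. The $(-1)$-component of $\mathcal D^0F_\iota$ is $\mathcal D^-F^-$, plus terms in which $K$ or $K^*$ acts on components of $F^+$. By (2.9) and (2.11), these terms have norm at most $C\tau^{0.4}m$.

For $\mathcal D^-$, the matrix of commutators in (2.1) is the $h$-Gram matrix of $L_1,\dots,L_n,X_1+iX_2$, which is at least $c\tau I$. Hence
$$c\tau^{1/2}\|F^-\|\le\|\mathcal D^-F^-\|\le\|\mathcal D^0F_\iota\|+C\tau^{0.4}m.$$
Together with (2.11), this proves (2.8). ∎

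## 3. Locally integrable structures

**Definition 3.1.** A family of symmetries is *transverse at $p$* if its values at $p$ span $\mathbb CT_pM/(\mathcal V_p+\overline{\mathcal V}_p)$.

The central part of the theorem of the Introduction is the following statement.

**Theorem 3.2.** *An involutive structure is locally integrable at $p$ if and only if it has a family of symmetries that is transverse at $p$.*

For real symmetries, this says that the group law is superfluous in the embedding theorems of [BRT, BR]. The dependence on parameters can also be weakened.

**Corollary 3.3.** *Let $M$ be a CR manifold of codimension $k$. Let $g_t$, for $t$ near $0$ in $\mathbb R^k$, be local CR automorphisms defined on a fixed coordinate neighborhood of $p$, with $\|g_t-\mathrm{id}\|_{C^l}\le C_l|t|$ for every $l$. Suppose that $t\mapsto g_t(p)$ has a derivative at $0$ that is transverse to the complex tangent space. Then $M$ is locally embeddable at $p$.*

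*Proof.* Let $e_1,\dots,e_k$ be the standard basis. By the Arzelà–Ascoli theorem, the quotients $(g_{se_a}-\mathrm{id})/s$ converge locally in $C^\infty$, along some sequence $s\to0$, to vector fields $X_a$. For $\alpha\in\Gamma(\mathcal V^\perp)$ and $L\in\Gamma(\mathcal V)$ we have $(g_{se_a}^*\alpha)(L)=0$. Dividing by $s$ and passing to the limit gives $\alpha([X_a,L])=0$. So the $X_a$ are symmetries, and they are transverse at $p$. ∎

The proof of Theorem 3.2 occupies Section 4. Two examples indicate its scope.

**Example 3.4.** If $\mathcal V+\overline{\mathcal V}=\mathbb CTM$, the empty family is transverse. Thus Theorem 3.2 contains the Newlander–Nirenberg theorem and its extension to elliptic structures. Neither is used in the proof.

**Example 3.5.** Let $M_0$ be a three dimensional CR manifold that is not locally embeddable at some point [Ni]. The same vector field defines a CR structure of codimension $k$ on $M_0\times\mathbb R^{k-1}$. It has $k-1$ commuting real symmetries that are independent modulo $\mathcal V+\overline{\mathcal V}$. It is not locally integrable over that point, since first integrals restrict to $M_0$. So no transverse direction can simply be omitted.

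## 4. Transverse symmetries and first integrals

If $\mathcal V$ is locally integrable, Lemma 1.4 applied to the differentials of independent first integrals gives an invariant frame of $Q$, and hence a transverse family. We prove the converse.

Let $T^0$ be the space of real covectors at $p$ that annihilate $\mathcal V_p$, and let $k=\dim T^0$. We may assume that $k\ge2$. Indeed, we can replace $M$ by $M\times\mathbb R^2$, keep the same vector fields as a frame of $\mathcal V$, and add the two new coordinate fields to the symmetries. First integrals on the product then restrict to $M$.

The complexification of $T^0$ is the annihilator of $\mathcal V_p+\overline{\mathcal V}_p$. Taking constant linear combinations, we get symmetries $X_1,\dots,X_k$ whose values at $p$ are dual to a real basis of $T^0$. By Lemma 1.3 we may assume that
$$[L_j,L_l]=0,\qquad[L_j,X_a]=0.\tag{4.1}$$
We use coordinates centered at $p$.

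**Lemma 4.1.** *The tuple $(L(0),X(0))$ is admissible.*

*Proof.* The map $\xi\mapsto\xi(X(0))$ is an isomorphism of $T^0$ onto $\mathbb R^k$. This gives (a) and (b). If $\zeta$ is in the kernel of the map in (c), then its real and imaginary parts lie in $T^0$. The equation $\zeta(X(0))=0$ forces both to vanish. ∎

Let $\mathcal K$ be a compact neighborhood of this tuple consisting of admissible tuples. For small $\rho>0$, replace the coefficient vector $Y(x)$ of each of our fields by $Y(\rho x)$. This preserves (4.1). As $\rho\to0$, the new fields converge in $C^\infty(\overline{\mathbb B})$ to the constant fields $L_j(0),X_a(0)$. It suffices to find first integrals for one value of $\rho$.

In the next two lemmas, $P_0$, $P_1$ and $\mathcal D$ are formed from the rescaled fields conjugated by the weight:
$$A_j=e^{-\varphi/2}L_je^{\varphi/2},\qquad B_a=e^{-\varphi/2}X_ae^{\varphi/2}.$$
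By (4.1), $P_1P_0=0$.

**Lemma 4.2.** *There are $\lambda$ and $C$ such that, for all sufficiently small $\rho$,*
$$\|\tau^{1/2}F\|\le C\|\mathcal DF\|\qquad\text{for all }F\in C_c^\infty(\mathbb B,S^{n+1}).$$

*Proof.* We will choose a large $R$, then a small $\epsilon\le1$, and then a large $\lambda$. Constants denoted by $c,C$ are independent of all three. Take $\rho$ so small that the tuples $(L(x),X(x))$ lie in $\mathcal K$ and their first derivatives are bounded by $\epsilon$.

For large $\lambda$, the function $R\tau(x)^{-1/2}$ has a small Lipschitz constant and is at most $\delta(x)/1000$. So the ball of center $x_0$ and radius $R\tau(x_0)^{-1/2}$ lies in $\mathbb B$, and $\tau$ varies on it by a factor of at most $2$.

Suppose first that $F$ is supported in such a ball. Let $\mathcal D^0$ be the operator of Section 2 for the point $x_0$ and the tuple $(L(x_0),X(x_0))$, and write $\tau_0=\tau(x_0)$. On the ball, $|\nabla\varphi_0|\le2\tau_0$. So (2.3) and Plancherel's theorem give
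$$\|\nabla F\|\le C\big(\|\mathcal D^0F\|+\tau_0\|F\|\big).$$
The coefficients of the fields differ from their values at $x_0$ by at most $C\epsilon R\tau_0^{-1/2}$. By (2.5), $|\nabla\varphi-\nabla\varphi_0|\le CR^2\tau_0^{0.02}$. The additional zero order terms in the adjoints are $O(\epsilon)$. Hence
$$
\begin{aligned}
\|\mathcal DF-\mathcal D^0F\|&\le C\epsilon R\tau_0^{-1/2}\big(\|\nabla F\|+\tau_0\|F\|\big)+CR^2\tau_0^{0.02}\|F\|\\
&\le C\big(\epsilon R+R^2\tau_0^{-0.48}\big)\|\mathcal D^0F\|,
\end{aligned}
$$
where the last step uses Proposition 2.2. If $\epsilon R$ is small and $\lambda$ is large, it follows that $\|\mathcal DF\|\ge c\|\tau^{1/2}F\|$.

For general $F$, take a locally finite partition $\sum\chi_\iota^2=1$ of $\mathbb B$, with each $\chi_\iota$ supported in one of these balls and $\sum|\nabla\chi_\iota|^2\le CR^{-2}\tau$. It is obtained by normalizing the usual partition for a slowly varying radius [Hö2, §1.4]. Applying the preceding estimate to each $\chi_\iota F$ and summing gives
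$$c\|\tau^{1/2}F\|^2\le2\|\mathcal DF\|^2+CR^{-2}\|\tau^{1/2}F\|^2.$$
We choose $R$ so that the last term can be absorbed. ∎

From now on $\lambda$ is fixed.

**Lemma 4.3.** *If $F\in L^2(\mathbb B,S^{n+1})$ and $P_1F=0$ as a distribution, then there is $u\in L^2(\mathbb B,S)$ with $P_0u=F$ and $\|u\|\le C\|F\|$. The constant does not depend on $\rho$, for small $\rho$.*

*Proof.* We first extend Lemma 4.2 to every $G\in L^2$ with $\mathcal DG\in L^2$. By (2.3) and elliptic regularity, $G\in H^1_{\rm loc}$. So the lemma applies to $\eta G$ for every compactly supported Lipschitz function $\eta$.

Take $\eta=(\delta-s)_+$ and let $s\to0$. This shows that $\delta\tau^{1/2}G\in L^2$, and hence that $G/\delta\in L^2$. Next take $\eta=\min\{1,(\delta-s)_+/s\}$. Its gradient is bounded by $4/\delta$ and is supported where $\delta\le2s$. Letting $s\to0$ gives
$$\|G\|\le C\|\mathcal DG\|.\tag{4.2}$$

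Let $T$ be the maximal realization of $P_0$ in $L^2$. Its range lies in the closed subspace $\mathcal Z=\ker P_1$. For $G\in\operatorname{dom}T^*$, let $G'$ be its orthogonal projection on $\mathcal Z$. Then $G-G'\in\ker T^*$, so $P_0^*G'=T^*G$. Since $F\in\mathcal Z$, (4.2) gives
$$|\langle F,G\rangle|=|\langle F,G'\rangle|\le C\|F\|\,\|T^*G\|.$$
The Hahn–Banach and Riesz theorems provide $u$ with $\|u\|\le C\|F\|$ and $\langle u,T^*G\rangle=\langle F,G\rangle$ for all such $G$. Thus $P_0u=F$. ∎

Let $P^\rho u=(L_1u,\dots,L_nu,\sum\gamma_aX_au)$ denote the rescaled operator without the weight, and let $P^0$ be its limit with constant coefficients.

**Lemma 4.4.** *The scalar components of the linear solutions of $P^0u=0$ span $\mathcal V_p^\perp$.*

*Proof.* Regard the elements of $\mathcal V_p^\perp$ as linear functions. If $\ell\in\mathcal V_p^\perp$ annihilates all the $X_a(0)$, then $\ell s$ is a solution for every $s\in S$.

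Let $\ell_1,\dots,\ell_k\in\mathcal V_p^\perp$ be dual to the $X_a(0)$. For $a\ne b$, the function $\ell_a\gamma_as-\ell_b\gamma_bs$ is a solution. The matrix $\gamma_a\gamma_b$ is not scalar, because it anticommutes with $\gamma_a$. So $s$ can be chosen with $\gamma_as$ and $\gamma_bs$ independent, and then the components of this solution span $\ell_a$ and $\ell_b$. Since $k\ge2$, the lemma follows. ∎

*End of the proof of Theorem 3.2.* Let $u_0$ be a linear solution of $P^0u_0=0$. Then $P^\rho u_0\to0$ in $C^\infty(\overline{\mathbb B})$ as $\rho\to0$. Lemma 4.3, applied to $e^{-\varphi/2}P^\rho u_0$, gives $w_\rho$ such that
$$P^\rho w_\rho=P^\rho u_0,\qquad\|e^{-\varphi/2}w_\rho\|\to0.$$
By Definition 2.1(b), the operators $P^\rho$ have uniformly injective symbols, and their coefficients are bounded in $C^\infty$. Interior elliptic estimates show that $w_\rho$ is smooth and tends to $0$ in $C^1$ near the origin.

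The components of $u_0-w_\rho$ are therefore smooth first integrals of the rescaled structure, and their differentials at $0$ tend to the components of $u_0$. Apply this to finitely many $u_0$ given by Lemma 4.4. For small $\rho$, the resulting differentials span $\mathcal V_p^\perp$. ∎

## 5. Invariant connections and metrics

The remaining implications are obtained by passing to a frame bundle, as in Molino's theory of real foliations [Mo].

Let $E$ be a complex bundle of rank $e$ with an invariant connection. Let $\pi:\widehat M\to M$ be its bundle of complex frames, regarded as a real manifold, and let $\omega$ be the connection form. Let $\widehat{\mathcal V}$ be the common kernel of $\pi^*\mathcal V^\perp$ and of the $e^2$ entries of $\omega$. Invariance of the connection gives
$$d\omega+\omega\wedge\omega\in\mathfrak{gl}(e,\mathbb C)\otimes\Lambda^2\pi^*\mathcal V^\perp.\tag{5.1}$$
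In particular, $\widehat{\mathcal V}$ is involutive.

**Lemma 5.1.** *If $\widehat{\mathcal V}$ is locally integrable at a point over $p$, then $\mathcal V$ is locally integrable at $p$, and $E$ has an invariant frame near $p$.*

*Proof.* Choose $e^2$ first integrals $f=(f_i)$ whose differentials span $\widehat{\mathcal V}^\perp$ modulo $\pi^*\mathcal V^\perp$. On the fibers of $\pi$, the forms $df_i$ are independent linear combinations of the entries of $\omega$. So $f$ restricts to a local diffeomorphism from each fiber into $\mathbb C^{e^2}$.

The level set of $f$ through the given point is therefore the image of a local section $s$ of $\pi$. Since $s^*df_i=0$, we have $s^*\widehat{\mathcal V}^\perp=\mathcal V^\perp$. Thus first integrals of $\widehat{\mathcal V}$ pull back to first integrals of $\mathcal V$, and their differentials span $\mathcal V^\perp_p$. Moreover $s^*\omega$ vanishes on $\mathcal V$, which says that the frame $s$ is invariant. ∎

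*Proof of the theorem of the Introduction.* Lemma 1.4 gives (1)⇒(3). The implications (3)⇒(2) and (3)⇒(4) are immediate, and (2)⇒(1) is Theorem 3.2.

(4)⇒(5). Use the coordinates of Lemma 1.3 to identify $Q$ with the complexified tangent bundle of the slices on which $x_1,\dots,x_n$ are constant. Along these slices, let $\nabla$ be the Levi-Civita connection of the given bilinear form, defined by the Koszul formula. Put $\nabla_{L_j}=[L_j,\cdot\,]$. Since $L_j$ is a derivation of both the form and the bracket, the Koszul formula gives
$$[L_j,\nabla_UV]=\nabla_{[L_j,U]}V+\nabla_U[L_j,V]$$
for fields $U,V$ tangent to the slices. This says that $R(L_j,U)=0$. Also $R(L_j,L_l)=0$, so $\nabla$ is invariant.

(5)⇒(1). Take $E=Q$, and let $\vartheta$ be the tautological $\mathbb C^{N-n}$-valued form on $\widehat M$. Its entries span $\pi^*\mathcal V^\perp$. The form $d\vartheta+\omega\wedge\vartheta$ represents the torsion
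$$(U,V)\mapsto\nabla_Uq(V)-\nabla_Vq(U)-q([U,V]).$$
This vanishes for $U\in\mathcal V$, because $\nabla$ extends the Bott connection. Together with (5.1), this shows that the entries of $\vartheta$ and $\omega$ satisfy the hypothesis of Lemma 1.4. By Theorem 3.2, $\widehat{\mathcal V}$ is locally integrable, and Lemma 5.1 applies. ∎

**Corollary 5.2.** *A CR vector bundle over a locally embeddable CR manifold is locally CR trivial if and only if it locally admits an invariant connection.*

*Proof.* An invariant frame defines a flat invariant connection. Conversely, let $z_1,\dots,z_{N-n}$ be independent first integrals on the base. By (5.1), the forms $\pi^*dz_i$ and the entries of $\omega$ satisfy the hypothesis of Lemma 1.4. Now apply Theorem 3.2 and Lemma 5.1. ∎

## 6. Transversality of symmetries

Our argument needs symmetries in all transverse directions, since it rests on the ellipticity of the complex $(P_0,P_1)$ and on condition (c) of Definition 2.1. The papers [HN, CGOS] also treat finite dimensional algebras that span only some of these directions, and they obtain embeddings into abstract CR manifolds of smaller codimension. We do not know whether finite dimensionality can be removed from those partial embedding theorems.

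There is also a condition weaker than transversality: one could ask only that no nonzero real covector at $p$ annihilate both $\mathcal V_p$ and all the symmetries. For real symmetries the two conditions agree. For complex ones they differ, as the single field $\partial_{x_1}+i\partial_{x_2}$ shows for $\mathcal V=0$ on $\mathbb R^2$. Whether this weaker condition implies local integrability is not decided here.
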